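\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\No}{\mathsf{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eop}{\mbox{\ $\Box$}}

\begin{document}

\title{A Short Proof of the Sharp Minimax Asymptotics for Goodness-of-Fit
Testing in Multivariate Nonparametric Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function $f$ is observed with Gaussian noise at $n$ independent uniform
points of $[0,1]^d$, $1\le d\le\infty$, and the hypothesis $f=0$ is tested
against an ellipsoid with an $L_2$-ball removed. Ingster and Sapatinas (2009)
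found the rate and sharp asymptotics of the minimax error probabilities in this
problem. We give a short, self-contained proof of both their theorems. The
only limit theorem it needs is that of Lyapunov. The lower bounds follow from
the limit law of the test statistic and one second moment estimate, with no
expansion of the likelihood ratio.

The sharp asymptotics are obtained under weaker assumptions. In particular, the
ellipsoid need not be bounded in any $L_p$ with $p>2$.
\end{abstract}

\section{Introduction}

Suppose that the data are the pairs $(x_i,t_i)$, where
\begin{equation}\label{model}
x_i=f(t_i)+\xi_i,\qquad i=1,\dots,n.
\end{equation}
Here the design points $t_i$ are independent and uniform on $\Delta=[0,1]^d$,
$1\le d\le\infty$, and the errors $\xi_i$ are independent standard Gaussian
variables, independent of the design. For an ellipsoid $\CF\subset L_2(\Delta)$
and a positive sequence $r_n\to0$, the problem is to test
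\begin{equation}\label{hyp}
H_0:\ f=0\qquad\text{against}\qquad H_1:\ f\in\CF,\ \|f\|\ge r_n,
\end{equation}
where $\|\cdot\|$ denotes the $L_2(\Delta)$-norm.

In the Gaussian white noise model, the sharp asymptotics for this problem are
due to Ermakov \cite{E90} and Ingster \cite{I93}; see also \cite{IS03}. They
are Gaussian, with a parameter $u_n$ given by an extremal problem. Ingster and
Sapatinas \cite{IS09} showed that the same asymptotics hold in the model
\eqref{model} and are attained by tests based on $U$-statistics. Comminges and
Dalalyan \cite{CD13} later treated null hypotheses defined by a quadratic
functional. Their upper bounds allow non-Gaussian errors and more general bases,
and, like those of \cite{IS09}, assume that $\CF$ is bounded in $L_p$ for some
$p>4$.

The lower bound in \cite{IS09} uses a Gaussian prior built from a perturbed
extremal problem. One has to show that this prior concentrates on the
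alternative and that the perturbation changes $u_n$ only slightly. One then
evaluates the trace of the fourth power of a random correlation matrix, expands
the log-likelihood ratio, and applies the central limit theorem for degenerate
$U$-statistics \cite{H84}. The upper bound uses that theorem again, together
with a convexity lemma from earlier work.

The aim of this paper is to prove Theorems 1 and 2 of \cite{IS09} without any
of these steps. The argument has three parts.
\begin{enumerate}
\item One inequality (Lemma \ref{Lext}) solves the extremal problem and also
bounds $\|f\|^2$ by the shift of the test statistic.
\item The variance of a sample mean reduces the null law of the statistic to
that of a sum of independent variables (Lemma \ref{Lnull}). One more variance
computation handles the alternatives (Lemma \ref{Lshift}).
\item The prior puts random signs on the extremal sequence, so it is supported
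by the alternative exactly. Its likelihood ratio has second moment at most
$e^{u_n^2}+o(1)$ on a likely set of designs (Lemma \ref{Lsecond}). The test
statistic already accounts for all of this second moment, so no test can do
better.
\end{enumerate}
Both theorems follow from the same lemmas. For the sharp asymptotics we also
dispense with the $L_p$ bound and with the continuity assumption (C1) of
\cite{IS09}. The range of thresholds printed in the upper bounds of \cite{IS09}
needs a correction, which is explained in Section \ref{Sthr}.

Several ingredients are borrowed. The tests are those of \cite{IS09}, and an
unweighted form of the estimate \eqref{frob} appears there. The extremal weights
and their saddle point property are classical \cite{E90,IS03,CD13}, and so are
priors with random signs \cite{I93,B02}. Comparing a bilinear form in signs with
a Gaussian one is a step in the proof of the Hanson--Wright inequality in
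\cite{RV13}. The principle behind the third part is Janson's second moment
method \cite{J95}; see \cite{BM18} for a Gaussian version and \cite{MW23} for
its formulation in terms of error probabilities. We prove the case that we
need. Our contribution is to combine these ideas in the model \eqref{model} and
to remove the assumptions just mentioned.

\section{Preliminaries and assumptions}

\subsection{Minimax goodness-of-fit testing}

As in \cite{IS09}, the null function is taken to be $0$ and the noise variance
to be $1$. Write $P_{n,f}$ and $E_{n,f}$ for the law of the data and the
corresponding expectation, and put $\CF(r_n)=\{f\in\CF:\|f\|\ge r_n\}$. The
errors of a test $\psi$ with values in $[0,1]$ are
$$
\alpha(\psi)=E_{n,0}\psi,\qquad
\beta(\CF,r_n,\psi)=\sup_{f\in\CF(r_n)}E_{n,f}(1-\psi).
$$
For a fixed $\alpha\in(0,1)$, the two minimax quantities of interest are
$$
\beta(\CF,r_n,\alpha)=\inf_{\psi:\,\alpha(\psi)\le\alpha}\beta(\CF,r_n,\psi),
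\qquad
\gamma(\CF,r_n)=\inf_\psi\{\alpha(\psi)+\beta(\CF,r_n,\psi)\}.
$$
We denote by $\Phi$ the distribution function of $\No(0,1)$ and set
$H^{(\alpha)}=\Phi^{-1}(1-\alpha)$. Limits refer to $n\to\infty$.

\subsection{Assumptions}

Let $\{\phi_l\}_{l\in\CL}$ be an orthonormal system in $L_2(\Delta)$, indexed
by a countably infinite set, and let $c_l\ge0$. The ellipsoid is
$$
\CF=\Big\{f=\sum_{l\in\CL}\theta_l\phi_l\in L_2(\Delta):\
\sum_{l\in\CL}c_l^2\theta_l^2\le1\Big\}.
$$
Put $\CN(C)=\{l:c_l<C\}$ and $N(C)=\#\CN(C)$. Each theorem involves a cut-off
$C=C_n\to\infty$, and we abbreviate $\CN=\CN(C_n)$, $N=N(C_n)$. The labels of
the assumptions follow \cite{IS09}.

\medskip
{\bf (A1)}\quad $N(C)$ is finite for every $C>0$.

\smallskip
{\bf (A2a)}\quad $\sup_{t\in\Delta}\sum_{l\in\CN(C)}\phi_l^2(t)=O(N(C))$ as
$C\to\infty$.

\smallskip
{\bf (A3)}\quad $\sup_{f\in\CF}\|f\|_p<\infty$ for some $p>4$.

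\smallskip
{\bf (B1)}\quad $N=o(n)$.

\smallskip
{\bf (B2a)}\quad $N=O(N(C_n/2))$.

\medskip\noindent
Assumption (A2) of \cite{IS09} states that the sum in (A2a) equals $N(C)$
identically. Assumption (B2) of \cite{IS09} states that $N(BC_n)\asymp N(C_n)$
for all $B>0$. These imply (A2a) and (B2a), respectively.

All the tests have the following form. Given weights $w_l=w_{n,l}\ge0$,
$l\in\CN$, with $\sum_l w_l^2=2$, let
\begin{equation}\label{U}
U_n=\frac1n\sum_{1\le i<k\le n}x_ix_k\sum_{l\in\CN}w_l\phi_l(t_i)\phi_l(t_k),
\qquad \psi_n^H=\one_{\{U_n>H\}}.
\end{equation}
The shift of $U_n$ under $P_{n,f}$ will be described by
$$
h_n(f)=\frac n2\sum_{l\in\CN}w_l\theta_l^2 .
$$

\section{Rate optimality}

In this section $w_l=\sqrt{2/N}$, so that
$h_n(f)=n(2N)^{-1/2}\sum_{l\in\CN}\theta_l^2$.

\begin{theorem}\label{T1}
Let $r_n\to0$ and $C_n\to\infty$. Assume {\bf (A1)}, {\bf (A2a)} and {\bf (B1)}.

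(1) [Lower bounds] If $C_nr_n\le1$ for large $n$, then, with
$u_n=nr_n^2/\sqrt{2N}$,
\begin{equation}\label{low}
\beta(\CF,r_n,\alpha)\ge\Phi(H^{(\alpha)}-u_n)+o(1),\qquad
\gamma(\CF,r_n)\ge2\Phi(-u_n/2)+o(1).
\end{equation}

(2) [Upper bounds] Assume also {\bf (A3)}. Then
$\alpha(\psi_n^H)=1-\Phi(H)+o(1)$ uniformly in $H\in\R$. For every fixed $K>0$,
$$
E_{n,f}(1-\psi_n^H)\le\Phi(H-h_n(f))+o(1)
$$
uniformly over $f\in\CF$ and $H\in\R$ satisfying $h_n(f)\le K(1+|H-h_n(f)|)$.
\end{theorem}

The second inequality in \eqref{low} implies the bound $2\Phi(-u_n)+o(1)$
stated in Theorem 1 of \cite{IS09}.

\section{Sharp optimality}

\subsection{Extremal problem}

The sharp asymptotics are governed by the number $u_n\ge0$ defined by
\begin{equation}\label{ext}
u_n^2=\inf\Big\{\frac12\sum_{l\in\CL}v_l^4:\
\sum_{l\in\CL}v_l^2\ge nr_n^2,\quad \sum_{l\in\CL}c_l^2v_l^2\le n\Big\}.
\end{equation}
Assume (A1). Put $p_l=(1-c_l^2/C^2)_+$, and choose $C=C_n$ so that
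\begin{equation}\label{cut}
\frac{\sum_l c_l^2p_l}{\sum_l p_l}=r_n^{-2}.
\end{equation}
For $C>\min_lc_l$ the left-hand side is continuous in $C$ and smaller than
$C^2$. It tends to infinity with $C$, because $\sum_lp_l\to\infty$ while the
indices with $c_l<c$ contribute at most $N(c)$ to this sum, for any fixed $c$.
Hence \eqref{cut} has a solution for large $n$, and $C_n>1/r_n\to\infty$. This
is the cut-off used in \cite{IS09}. In this section the weights are
\begin{equation}\label{weights}
w_l=p_l/\bar w,\qquad \bar w^2=\frac12\sum_lp_l^2 .
\end{equation}

\begin{lemma}\label{Lext}
We have $u_n=nr_n^2/\sum_lw_l$, and the infimum in \eqref{ext} is attained at
$v_l^2=u_nw_l$. Moreover,
\begin{equation}\label{key}
h_n(f)\ge u_n\|f\|^2/r_n^2\ge u_n\qquad\text{for all } f\in\CF(r_n).
\end{equation}
\end{lemma}
{\bf Proof}. Let $u=nr_n^2/\sum_lw_l$ and
$f^*=\sum_l(uw_l/n)^{1/2}\phi_l$. Then $\|f^*\|=r_n$ and $h_n(f^*)=u$. By
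\eqref{cut}, the coefficients of $f^*$ satisfy $\sum_lc_l^2\theta_l^2=1$.

For any $f\in\CF(r_n)$ we have $\sum_lc_l^2\theta_l^2\le1\le\|f\|^2/r_n^2$.
Since $p_l\ge1-c_l^2/C^2$, it follows that
$$
h_n(f)\ge\frac n{2\bar w}\Big(\|f\|^2-C^{-2}\sum_lc_l^2\theta_l^2\Big)
\ge\frac n{2\bar w}\big(1-(Cr_n)^{-2}\big)\|f\|^2 .
$$
Both inequalities are equalities at $f^*$, so the last coefficient of $\|f\|^2$
equals $u/r_n^2$. This is \eqref{key} with $u$ in place of $u_n$. Finally, with
$v_l=\sqrt n\,\theta_l$, the Cauchy--Schwarz inequality gives
$u^2\le h_n(f)^2\le\frac12\sum_lv_l^4$, again with equality at $f^*$. Thus
$u=u_n$.\eop

\subsection{Sharp asymptotics}

\begin{theorem}\label{T2}
Let $r_n\to0$, and let $u_n$, $C_n$ and $w_l$ be given by
\eqref{ext}--\eqref{weights}. Assume {\bf (A1)}, {\bf (A2a)}, {\bf (B1)} and
{\bf (B2a)}.

(1) [Lower bounds] The inequalities \eqref{low} hold with this $u_n$.

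(2) [Upper bounds] Uniformly in $H\in\R$, $\alpha(\psi_n^H)=1-\Phi(H)+o(1)$.
For every fixed $K>0$,
\begin{equation}\label{up}
\beta(\CF,r_n,\psi_n^H)\le\Phi(H-u_n)+o(1)
\end{equation}
uniformly over $H\in\R$ satisfying $u_n\le K(1+|H-u_n|)$.
\end{theorem}

\begin{remark}\label{Rthr}{\rm
With a suitable $K$, the condition on $H$ admits every $H\in\R$ when
$u_n=O(1)$. For arbitrary $u_n$, it admits all bounded $H$ and all $H\le cu_n$
with a fixed $c\in(0,1)$. Taking $H=H^{(\alpha)}+o(1)$ and $H=u_n/2$, we obtain
$$
\beta(\CF,r_n,\alpha)=\Phi(H^{(\alpha)}-u_n)+o(1),\qquad
\gamma(\CF,r_n)=2\Phi(-u_n/2)+o(1).
$$
These values are attained asymptotically by $\psi_n^{H^{(\alpha)}}$ and
$\psi_n^{u_n/2}$, respectively.}
\end{remark}

\section{Some general remarks}

\subsection{The range of thresholds}\label{Sthr}

In \cite{IS09}, the bound \eqref{up} is stated for $u_n\ge cH_n$ with
$c\in(0,1)$, and the same form of condition appears in Theorem 1 there. This
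seems to be a misprint for $H_n\le cu_n$, which is the form used at the end of
Appendix 2 of that paper. Theorem \ref{T2} covers every sequence $H_n$, except
along subsequences on which $u_n\to\infty$ and $H_n/u_n\to1$. In this remaining
case \eqref{up} can fail, as we now show.

Take the Fourier basis on $[0,1]$ with $c_l=2\pi|l|$, $l\ne0$, and first keep
$r_n=r$ small and fixed. The weights and the function $f^*$ of Lemma \ref{Lext}
then do not depend on $n$, and $u_n$ is proportional to $n$. Under $P_{n,f^*}$,
the variable $2U_n/(n-1)$ is a non-degenerate $U$-statistic with a fixed
square-integrable kernel and mean $2u_n/n$. By Hoeffding's central limit theorem
for such statistics \cite{H48}, $(U_n-u_n)/\sqrt n$ has a centered Gaussian
limit with positive variance. Therefore
$$
P_{n,f^*}(U_n\le u_n-1)\to1/2 .
$$
By a diagonal argument, this persists if $r_n\to0$ slowly enough, and all the
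assumptions of \cite{IS09} then hold. For $H_n=u_n-1$, however, \eqref{up} would
give the upper bound $\Phi(-1)+o(1)$. The same argument applies to
Theorem \ref{T1} (2).

\subsection{Weaker assumptions}

Theorem \ref{T2} uses none of the conditions (A3), (C1) and $\liminf u_n>0$ of
\cite{IS09}. The removal of (A3) matters for the Sloan--Wo\'zniakowski ellipsoid,
$$
c_l=\prod_{j:\,l_j\ne0}j^s|2\pi l_j|^\sigma,\qquad d=\infty,\quad\sigma\ne s.
$$
For $r_n$ of the order of the separation rate, Section 6.5 of \cite{IS09}
verifies the other assumptions when $\min(\sigma,s)>1/4$, but (A3) only when
$\min(\sigma,s)>1/2$. By Theorem \ref{T2}, the sharp asymptotics hold in the
whole range $\min(\sigma,s)>1/4$.

In Section 7.5 of \cite{IS09}, passing from (A2) to (A2a) costs the stronger
condition $N=o(n^{2/3})$. Here $N=o(n)$ suffices. For the upper bounds this was
already observed in \cite{CD13}.

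\section{Appendix 1: proof of lower bounds}

The two theorems are treated together. We write $|\cdot|$ for the Euclidean
norm, $\|\cdot\|_F$ for the Frobenius norm, and a prime for transposition.

\subsection{Weights and correlation matrix}

Set
$$
b(t)=\big(\sqrt{w_l}\,\phi_l(t)\big)_{l\in\CN}\in\R^N,\qquad
\mu=\max_lw_l,\qquad \kappa=\sup_{t\in\Delta}|b(t)|^2 .
$$
In both theorems $N\to\infty$ and $\mu=O(N^{-1/2})$. For Theorem \ref{T2} this
follows from (B2a), since $\mu\le1/\bar w$ and $2\bar w^2\ge(3/4)^2N(C/2)$. By
(A2a), $\kappa=O(\mu N)$. Hence, by (B1),
\begin{equation}\label{small}
\mu\to0,\qquad \kappa^2/n\to0,\qquad \mu\kappa=O(1).
\end{equation}
Note also that $\sum_lw_l=\int|b|^2\le\kappa$.

Let $b_i=b(t_i)$, so that $U_n=n^{-1}\sum_{i<k}x_ix_k\,b_i'b_k$, and put
$$
D=\frac1n\sum_{i=1}^nb_ib_i',\qquad \Lambda=ED=\operatorname{diag}(w_l).
$$
Then $\|\Lambda\|_F^2=2$. As $D$ is a mean of independent, identically
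distributed matrices,
\begin{equation}\label{frob}
E\|D-\Lambda\|_F^2\le n^{-1}E\|b_1b_1'\|_F^2=n^{-1}E|b_1|^4\le\kappa^2/n .
\end{equation}

\subsection{The $U$-statistics}

Write $U_n=U_n^0+R_n$, where $U_n^0=n^{-1}\sum_{i<k}\xi_i\xi_k\,b_i'b_k$. For
every $f$, the law of $U_n^0$ is that of $U_n$ under $P_{n,0}$.

\begin{lemma}\label{Lnull}
$U_n^0$ converges in distribution to $\No(0,1)$.
\end{lemma}
{\bf Proof}. We have
$$
2U_n^0=\Big(\Big|n^{-1/2}\sum_i\xi_ib_i\Big|^2-\tr D\Big)
-\frac1n\sum_i(\xi_i^2-1)|b_i|^2 .
$$
The last term has second moment at most $2\kappa^2/n\to0$. Given the design,
$n^{-1/2}\sum_i\xi_ib_i$ is $\No(0,D)$. So, if $\zeta\sim\No(0,I_N)$ is
independent of the design, the first term has the same law as
$$
\zeta'D\zeta-\tr D=\sum_lw_l(\zeta_l^2-1)
+\big[\zeta'(D-\Lambda)\zeta-\tr(D-\Lambda)\big].
$$
The square bracket has second moment $2E\|D-\Lambda\|_F^2$, which tends to $0$
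by \eqref{frob}. The sum has independent terms and variance $4$. It converges
to $\No(0,4)$ by Lyapunov's theorem, since $\sum_lw_l^3\le2\mu\to0$.\eop

\medskip
For $f\in\CF$, let $M=\int f^2\,bb'$ and $y_n(f)=\|M\|_F$. By the triangle
inequality,
\begin{equation}\label{y}
y_n(f)\le\int f^2|b|^2\le\kappa\|f\|^2 .
\end{equation}

\begin{lemma}\label{Lshift}
For $f\in\CF$, with $h=h_n(f)$ and $y=y_n(f)$,
$$
E_{n,f}(R_n-h)^2\le h^2/n^2+y^2/2+\sqrt2\,y+2h(\mu+y).
$$
\end{lemma}
{\bf Proof}. Put $f_i=f(t_i)$ and $a=\int fb=(\sqrt{w_l}\,\theta_l)_{l\in\CN}$,
so that $n|a|^2=2h$. Then $R_n=n^{-1}\sum_{i<k}\rho_{ik}$, where
$$
\rho_{ik}=(f_if_k+f_i\xi_k+f_k\xi_i)\,b_i'b_k,\qquad
E(\rho_{12}\mid t_1,\xi_1)=x_1b_1'a,\qquad E\rho_{12}=|a|^2 .
$$
In particular, $E_{n,f}R_n=h-h/n$. Terms with disjoint index pairs are
independent, and two terms with exactly one common index have covariance
$\Var(x_1b_1'a)$. Therefore
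$$
\Var R_n\le\tfrac12E\rho_{12}^2+nE(x_1b_1'a)^2 .
$$
It remains to note that
\begin{align*}
E\rho_{12}^2&=E(f_1^2f_2^2+f_1^2+f_2^2)(b_1'b_2)^2
=\tr M^2+2\tr M\Lambda\le y^2+2\sqrt2\,y,\\
E(x_1b_1'a)^2&=a'(\Lambda+M)a\le(\mu+y)|a|^2 .\qquad\Box
\end{align*}

\subsection{Priors}

It is enough to prove \eqref{low} along subsequences on which $u_n$ has a limit
$u\in[0,\infty]$. There is nothing to prove if $u=\infty$, so let
$u_n\to u<\infty$. For $\omega\in\{-1,1\}^{\CN}$, set
$$
f_\omega(t)=(u_n/n)^{1/2}\,\omega'b(t).
$$
Every $f_\omega$ belongs to $\CF(r_n)$. In Theorem \ref{T2}, it differs from
$f^*$ only in the signs of its coefficients. In Theorem \ref{T1}, it has
$\theta_l^2=r_n^2/N$ for $l\in\CN$, so that $\|f_\omega\|=r_n$ and
$\sum_lc_l^2\theta_l^2\le C_n^2r_n^2\le1$.

Let $Q_n$ be the average of $P_{n,f_\omega}$ over all $\omega$. We have
$h_n(f_\omega)=u_n$ and $\|f_\omega\|^2=u_n\sum_lw_l/n\le u_n\kappa/n$. By
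\eqref{y}, $y_n(f_\omega)\le u_n\kappa^2/n\to0$. Lemmas \ref{Lnull} and
\ref{Lshift} now give, with $Z\sim\No(0,1)$,
\begin{equation}\label{limits}
U_n\stackrel d\to Z\ \text{ under }P_{n,0},\qquad
U_n\stackrel d\to Z+u\ \text{ under }Q_n .
\end{equation}

\subsection{Bayesian likelihood ratio}

Let $\eta=(\kappa^2/n)^{1/4}\to0$, and put
$$
A_n=\{\|D-\Lambda\|_F\le\eta\},\qquad L_n=\one_{A_n}\,dQ_n/dP_{n,0}.
$$
The event $A_n$ depends only on the design, so $Q_n(A_n)\ge1-\eta^2$ by
\eqref{frob}.

\begin{lemma}\label{Lsecond}
$\limsup E_{n,0}L_n^2\le e^{u^2}$.
\end{lemma}
{\bf Proof}. Fix a design in $A_n$. The eigenvalues $\lambda_j\ge0$ of $D$
satisfy
\begin{equation}\label{eig}
\max_j\lambda_j\le\mu+\eta\to0,\qquad \sum_j\lambda_j^2\le(\sqrt2+\eta)^2\to2 .
\end{equation}
Let $\omega,\tilde\omega$ be independent uniform sign vectors, and let
$\zeta,\tilde\zeta$ be independent $\No(0,I_N)$ vectors. Since $L_n$ is the
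average of $\exp\sum_i\big(x_if_\omega(t_i)-f_\omega^2(t_i)/2\big)$ over
$\omega$, integrating out the noise gives
$$
E_{n,0}(L_n^2\mid t_1,\dots,t_n)
=E\exp\Big(\sum_if_\omega(t_i)f_{\tilde\omega}(t_i)\Big)
=E\exp(u_n\,\omega'D\tilde\omega).
$$
For $z\in\R^N$ we have
$Ee^{\omega'z}=\prod_l\cosh z_l\le e^{|z|^2/2}=Ee^{\zeta'z}$. Applying this to
$\omega$ and then to $\tilde\omega$, we obtain, for large $n$,
$$
E\exp(u_n\,\omega'D\tilde\omega)\le E\exp(u_n\,\zeta'D\tilde\zeta)
=E\exp\big(u_n^2|D\tilde\zeta|^2/2\big)=\prod_j(1-u_n^2\lambda_j^2)^{-1/2}.
$$
By \eqref{eig}, the product is at most $e^{u^2}+o(1)$, uniformly on $A_n$.\eop

\subsection{Lower bounds for Theorems \ref{T1} and \ref{T2}}

Let $\ell(z)=e^{uz-u^2/2}$ be the density of $Z+u$ with respect to the law of
$Z$, so that $E\ell^2(Z)=e^{u^2}$. For $J>0$, the function $m=\min(\ell,J)$ is
bounded and continuous. Since $Q_n(A_n)\to1$, \eqref{limits} yields
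$$
E_{n,0}L_nm(U_n)\to Em(Z+u)=E\ell(Z)m(Z),\qquad E_{n,0}m^2(U_n)\to Em^2(Z).
$$
Expanding the square and using Lemma \ref{Lsecond}, we get
\begin{equation}\label{L2}
\limsup E_{n,0}\big(L_n-m(U_n)\big)^2\le E\big(\ell(Z)-m(Z)\big)^2 ,
\end{equation}
and the right-hand side tends to $0$ as $J\to\infty$.

Fix $H\in\R$, put $k=\ell(H)$, and take $J\ge k$. Every test $\psi$ satisfies
\begin{align*}
k\,\alpha(\psi)+\beta(\CF,r_n,\psi)
&\ge E_{n,0}\big[k\psi+L_n(1-\psi)\big]\ge E_{n,0}\min(k,L_n)\\
&\ge E_{n,0}\min\big(k,\ell(U_n)\big)-E_{n,0}|L_n-m(U_n)| .
\end{align*}
Let $n\to\infty$ and then $J\to\infty$. By \eqref{limits} and \eqref{L2},
$$
\liminf_{n\to\infty}\ \inf_\psi\big\{k\,\alpha(\psi)+\beta(\CF,r_n,\psi)\big\}
\ge E\min\big(k,\ell(Z)\big)=k\,\Phi(-H)+\Phi(H-u).
$$
The choice $H=H^{(\alpha)}$, for which $\Phi(-H)=\alpha$, gives the first
inequality in \eqref{low}. The choice $H=u/2$, for which $k=1$, gives the
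second. This proves part (1) of both theorems.\eop

\section{Appendix 2: proof of upper bounds}

\subsection{Type I and type II errors}

Since $\Phi$ is continuous, the convergence of distribution functions in
Lemma \ref{Lnull} is uniform. This proves both statements on the type I error.

For the type II error, suppose that
\begin{equation}\label{cond}
y_n(f)=o(1+h_n(f))
\end{equation}
uniformly over some class of functions, and write $h=h_n(f)$. By
Lemma \ref{Lshift}, there is a positive sequence $\varepsilon_n\to0$ such that
$E_{n,f}(R_n-h)^2\le\varepsilon_n^3(1+h)^2$ on this class. Chebyshev's
inequality shows that $R_n\ge h-\varepsilon_n(1+h)$ with probability at least
$1-\varepsilon_n$. By Lemma \ref{Lnull}, therefore,
\begin{equation}\label{II}
P_{n,f}(U_n\le H)\le\Phi\big(H-h+\varepsilon_n(1+h)\big)+o(1),
\end{equation}
uniformly over the class and over all $H\in\R$.

If $h\le K(1+|H-h|)$, the term $\varepsilon_n(1+h)$ can be dropped from
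\eqref{II}. Indeed, it is then at most $(K+1)\varepsilon_n(1+|H-h|)$, and
$$
\sup_{s\in\R}\big[\Phi\big(s+\delta(1+|s|)\big)-\Phi(s)\big]\to0
\qquad\text{as }\delta\downarrow0 .
$$
It remains to check \eqref{cond}.

\subsection{Upper bounds for Theorem \ref{T2}}

For $f\in\CF(r_n)$, the bound \eqref{y} and Lemma \ref{Lext} give
$$
y_n(f)\le\kappa\|f\|^2\le\frac{\kappa r_n^2}{u_n}\,h_n(f)
=\frac{\kappa\sum_lw_l}n\,h_n(f)\le\frac{\kappa^2}n\,h_n(f).
$$
So \eqref{cond} holds on $\CF(r_n)$, by \eqref{small}. For $\varepsilon_n<1$ the
Gaussian term in \eqref{II} decreases in $h$, and $h_n(f)\ge u_n$ by
\eqref{key}. We may thus replace $h$ by $u_n$ in \eqref{II} and drop the term
$\varepsilon_n(1+u_n)$ as above. This gives \eqref{up} and completes the proof
of Theorem \ref{T2}.\eop

\subsection{Upper bounds for Theorem \ref{T1}}

Let $f\in\CF$. Using $2f^2(s)f^2(t)\le f^4(s)+f^4(t)$, we find
$$
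y_n(f)^2=\iint f^2(s)f^2(t)\big(b(s)'b(t)\big)^2ds\,dt
\le\int f^4\,b'\Lambda b\le\mu\kappa\|f\|_4^4 .
$$
By H\"older's inequality, $\|f\|_4\le\|f\|^\vartheta\|f\|_p^{1-\vartheta}$,
where $\vartheta\in(0,1)$ depends only on $p$. Hence (A3) and \eqref{small} give
$y_n(f)=O(\|f\|^{2\vartheta})$. On the other hand,
$$
\|f\|^2\le\sum_{l\in\CN}\theta_l^2+C_n^{-2}
=\frac{\sqrt{2N}}n\,h_n(f)+C_n^{-2}=o(1+h_n(f)).
$$
Thus \eqref{cond} holds uniformly on $\CF$, which completes the proof of
Theorem \ref{T1}.\eop

\end{document}
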